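\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\begin{document}

\title{Hitting times for $G$-martingales\\ through the running maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Song's theorem on $G$-martingales stopped at
a level and on the quasi-continuity of the corresponding hitting
times. Both objects are written explicitly in terms of the running
maximum. Each formula contains a single indicator function, which we
replace by a ramp, and a gambler's ruin inequality controls the
error. The argument shows that the stopped process is
quasi-continuous jointly in $(\omega,t)$. As an application, we
recover the approximation of symmetric random variables by bounded
ones.
\end{abstract}

\section{Introduction}

The theory of $G$-expectation, founded in [P06] and [P08], provides
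a stochastic calculus under a family of mutually singular probability
measures. Its conditional expectations are defined on a space
$L^1_G(\Omega_T)$ of quasi-continuous random variables.

Stopping is delicate in this theory, since a hitting time is a
discontinuous function of the path. The basic positive result is due
to Song [Song11, Theorems 4.1 and 4.4]. A symmetric $G$-martingale
stopped at a level is again a symmetric $G$-martingale, and the
hitting time is quasi-continuous if the process does not rest at that
level. A general $G$-martingale can be stopped at a level below its
starting point.

Song compares the times of reaching and of exceeding the level. He
shows that these times, and the corresponding stopped values, are
semi-continuous in opposite directions and agree quasi-surely. He
then splits the set where they disagree into closed pieces and covers
these by open sets, using the outer regularity of the capacity on
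closed sets. For non-symmetric $G$-martingales he also uses the
representation of the conditional $G$-expectation as an essential
supremum from [STZ11]. The scheme of semi-continuity and outer
regularity also underlies the later results of [Liu20], which cover
multi-dimensional exit times, and of [Yang19].

Our proof of Song's theorems starts from two identities. If $X$ is a
continuous path with running maximum $X^*$, and $\tau$ is the first
time at which it reaches a level $a>X_0$, capped at $T$, then
$$X_{t\wedge\tau}=a-(a-X_t)^+1_{[X^*_t<a]},\qquad
\tau=\int_0^T1_{[X^*_t<a]}\,dt.$$
Replacing the indicator by a ramp of width $\delta$ makes both
expressions continuous in the path. The first one changes by more than
$\lambda$ only if $X$ comes within $\delta$ of $a$ and then falls below
$a-\lambda$ before reaching $a+\delta$. For any submartingale this has
probability at most $2\delta/\lambda$. So the stopped process is a
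uniform limit of continuous functionals outside a small open set. The
same ramp handles $\tau$, and the $G$-martingale property follows from
sub-additivity.

No semi-continuity, outer regularity or essential supremum is needed.
Weak compactness is still used, through the monotone convergence
theorem of [DHP11], but not for the quasi-continuity of the stopped
process.

The ingredients are familiar. The ruin inequality is classical, and
is related to the identities for a martingale and its maximum in
[AY79] and [Rog93]. Its limiting case $\delta\downarrow0$ is Song's
observation that the two stopped values agree. Lemma 3.2 is the
Egorov-type argument of [DHP11, Proposition 24]. Lemma 3.5 is a
conditional version of the two-sided optional sampling argument in
[Pac12, Theorem 5].

Section 2 states the background that we use, and section 3 contains
four short lemmas. Song's theorems are proved in section 4. Section 5
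gives an application.

\section{Preliminary}

We refer to [P19, Chapter 3] for the construction of the
$G$-expectation and for its elementary properties.

\subsection{$G$-expectation}

Let $\Omega_T=C_0([0,T];R^d)$ with the supremum norm, let $B$ be the
canonical process, and put ${\cal B}_t=\sigma\{B_s|\ s\leq t\}$. Let
$L_{ip}(\Omega_t)$ consist of the bounded Lipschitz functions of
finitely many $B_s$, $s\leq t$. Its completion under
$[\hat{E}(|\cdot|^p)]^{1/p}$, where $\hat{E}$ is the $G$-expectation,
is denoted by $L^p_G(\Omega_t)$. The space $L^1_G(\Omega_t)$ is stable
under Lipschitz functions and under multiplication by its bounded
elements.

The conditional $G$-expectation
$\hat{E}_t:L^1_G(\Omega_T)\rightarrow L^1_G(\Omega_t)$ is
sub-additive. For $\xi\in L^1_G(\Omega_T)$ and
$\eta,h\in L^1_G(\Omega_t)$, with $h\geq0$ bounded, it satisfies
\begin{equation}\label{cond}
\hat{E}_t(\xi+\eta)=\hat{E}_t(\xi)+\eta,\qquad
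\hat{E}(h\xi)=\hat{E}(h\hat{E}_t(\xi)).
\end{equation}

By [DHP11], there is a weakly compact set ${\cal P}$ of probability
measures on $\Omega_T$ such that
$\hat{E}(\xi)=\sup_{P\in{\cal P}}E_P(\xi)$ on $L^1_G(\Omega_T)$. We
fix such a set, for instance the set ${\cal P}_M$ of [Song11], and use
this formula to define $\hat{E}$ for nonnegative Borel functions. The
capacity is $c(A)=\sup_{P\in{\cal P}}P(A)$. Sets of capacity zero are
called polar, and ``q.s.'' means outside a polar set.

\medskip
\noindent{\bf Definition 2.1} A map $\xi$ from $\Omega_T$ to a metric
space is quasi-continuous if, for every $\varepsilon>0$, there is an
open set $O$ with $c(O)<\varepsilon$ such that $\xi|_{O^c}$ is
continuous.

\medskip
\noindent{\bf Theorem 2.2} ([DHP11, Theorem 25 and Corollary 33])

i) A Borel function $\xi$ belongs to $L^p_G(\Omega_T)$, $p\geq1$, if
and only if it is q.s.\ equal to a quasi-continuous function and
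$\hat{E}[|\xi|^p1_{[|\xi|>n]}]\rightarrow0$.

ii) If $\xi_k\in L^1_G(\Omega_T)$ and $\xi_k\downarrow0$ q.s., then
$\hat{E}(\xi_k)\downarrow0$.

\medskip
By i), a quasi-continuous Borel function belongs to $L^1_G(\Omega_T)$
whenever its absolute value is dominated by an element of that space.

\subsection{Martingales}

\noindent{\bf Definition 2.3} A process $\{M_t\}_{t\in[0,T]}$ with
$M_t\in L^1_G(\Omega_t)$ is a $G$-martingale if $\hat{E}_s(M_t)=M_s$
for all $s\leq t$. It is symmetric if $-M$ is a $G$-martingale too.

\medskip
Under $P\in{\cal P}$ we work with the usual augmentation
$\mathbb{F}^P$ of $\{{\cal B}_t\}$. A continuous submartingale for the
completion of $\{{\cal B}_t\}$ is also one for $\mathbb{F}^P$. By a
stopping time we mean a map $\tau:\Omega_T\rightarrow[0,T]$ which is
an $\mathbb{F}^P$-stopping time for every $P\in{\cal P}$. We write
$X^\tau_t=X_{t\wedge\tau}$. Two classical consequences of optional
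sampling will be used (see [RY99, Chapter II]).

\smallskip
(A) If $X$ is a continuous submartingale and $\rho\leq\rho'$ are
stopping times, then $X^{\rho'}-X^{\rho}$ is a submartingale.

(B) If $W\geq0$ is a continuous supermartingale and $\lambda>0$, then
$P(\max_tW_t>\lambda)\leq E_P(W_0)/\lambda$.

\section{Some lemmas}

\noindent{\bf Definition 3.1} A process $X$ is quasi-continuous if,
for every $\varepsilon>0$, there is an open set $O$ with
$c(O)<\varepsilon$ such that $(\omega,t)\mapsto X_t(\omega)$ is
continuous on $O^c\times[0,T]$.

\medskip
Every $G$-martingale has a quasi-continuous version ([Song10]). As in
[Song11], all statements concern such a version.

Take sets $O_m$ as in the definition with $c(O_m)<1/m$, and replace
$X$ by $0$ on the polar set $\cap_mO_m$. This does not affect the
quasi-continuity of any function of $X$, because an exceptional open
set can always be enlarged by some $O_m$. We may therefore regard $X$
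as a quasi-continuous Borel map from $\Omega_T$ to $C[0,T]$. Every
continuous function of the path $X$ is then quasi-continuous. We put
$X^*_t=\max_{s\leq t}X_s$ and, for $a\in R$,
$$\underline{\tau}_a=\inf\{t\geq0|\ X_t\geq a\}\wedge T,\qquad
\overline{\tau}_a=\inf\{t\geq0|\ X_t>a\}\wedge T.$$

\medskip
\noindent{\bf Lemma 3.2} Let $\xi$ map $\Omega_T$ to a Banach space.
Suppose that $\|\xi-\xi_k\|\leq D_k$ everywhere, where $\xi_k$ and
$D_k$ are quasi-continuous and Borel, and that
$c(D_k>\lambda)\rightarrow0$ for every $\lambda>0$. Then $\xi$ is
quasi-continuous.

{\bf Proof.} Fix $\varepsilon>0$. Passing to a subsequence, assume that
$c(D_k>2^{-k})<\varepsilon2^{-k-1}$ for $k\geq1$. Choose an open set
$O$ with $c(O)<\varepsilon/2$ such that all $\xi_k$ and $D_k$ are
continuous on $O^c$. The set $O\cup\bigcup_k[D_k>2^{-k}]$ is open and
has capacity less than $\varepsilon$. On its complement
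$\xi_k\rightarrow\xi$ uniformly. $\Box$

\medskip
The next lemma is the only estimate in the proof.

\medskip
\noindent{\bf Lemma 3.3} Let $X$ be a continuous submartingale under
each $P\in{\cal P}$. For $a\in R$ and $\delta,\lambda>0$,
\begin{equation}\label{ruin}
c\big(\exists\,t:\ |X^*_t-a|<\delta,\ X_t<a-\lambda\big)
\leq\frac{2\delta}{\lambda}.
\end{equation}
In particular, q.s., $X_t=a$ at all times $t$ at which $X^*_t=a$.

{\bf Proof.} Let $\rho=\underline{\tau}_{a-\delta}$,
$\rho'=\underline{\tau}_{a+\delta}$ and
$$W_t=2\delta-(X_{t\wedge\rho'}-X_{t\wedge\rho}).$$
By (A), $W$ is a supermartingale under each $P$. It equals $2\delta$
on $[0,\rho]$. For $t>\rho$ we have $X_\rho=(a-\delta)\vee X_0$ and
$X_{t\wedge\rho'}\leq(a+\delta)\vee X_0$, so $W\geq0$. If
$|X^*_t-a|<\delta$, then $\rho\leq t\leq\rho'$ and
$X_\rho\geq a-\delta$, whence $W_t\geq a-X_t$. Now (B) gives
(\ref{ruin}). For the last assertion, let $\delta\downarrow0$ and then
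$\lambda\downarrow0$. $\Box$

\medskip
\noindent{\bf Lemma 3.4} Let $\xi\in L^1_G(\Omega_T)$. Then
$\hat{E}_s(\xi)\leq0$ q.s.\ if and only if
$E_P(\xi|{\cal B}_s)\leq0$ $P$-a.s.\ for each $P\in{\cal P}$. In
particular, a $G$-martingale is a supermartingale under each
$P\in{\cal P}$.

{\bf Proof.} For bounded $h\geq0$ in $L^1_G(\Omega_s)$, (\ref{cond})
gives $\sup_PE_P(h\xi)=\hat{E}(h\hat{E}_s(\xi))$. Letting $h$ range
over the nonnegative elements of $L_{ip}(\Omega_s)$ proves ``only
if''. Taking $h=(\hat{E}_s(\xi))^+\wedge1$ proves ``if''. For the last
assertion take $\xi=M_t-M_s$. $\Box$

\medskip
\noindent{\bf Lemma 3.5} Let $M$ be a quasi-continuous $G$-martingale
and $\tau$ a stopping time such that $M^\tau_t\in L^1_G(\Omega_t)$ for
all $t$. Then $M^\tau$ is a $G$-martingale.

{\bf Proof.} Fix $s\leq t$, and let $\xi$ and $\xi'$ be the increments
of $M^\tau$ and $M-M^\tau$ over $[s,t]$. By Lemma 3.4 and (A), both
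processes are supermartingales under each $P$. So
$\hat{E}_s(\xi)\leq0$ and $\hat{E}_s(\xi')\leq0$, again by Lemma 3.4.
But
$$0=\hat{E}_s(M_t-M_s)\leq\hat{E}_s(\xi)+\hat{E}_s(\xi').$$
Hence $\hat{E}_s(\xi)=0$, that is, $\hat{E}_s(M^\tau_t)=M^\tau_s$.
$\Box$

\section{Hitting times for $G$-martingales}

Let ${\cal S}_a(X)$ be the set of $\omega$ for which $X(\omega)$ is
identically equal to $a$ on some interval $[s,r]\subset[0,T]$ with
rational endpoints $s<r$. The symmetric and non-symmetric cases both
follow from the next statement.

\medskip
\noindent{\bf Proposition 4.1} Let $X$ be a quasi-continuous process
with $X_t\in L^1_G(\Omega_t)$ for all $t$, which is a submartingale
under each $P\in{\cal P}$. Let $a\in R$, and let $\tau$ be
$\underline{\tau}_a$ or $\overline{\tau}_a$. Then

i) $X^\tau$ is a quasi-continuous process;

ii) $X^\tau_t\in L^1_G(\Omega_t)$ for all $t$;

iii) if $c({\cal S}_a(X))=0$, then $\tau$ is quasi-continuous.

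{\bf Proof.} Let $\chi=1_{(-\infty,a)}$ if $\tau=\underline{\tau}_a$,
and $\chi=1_{(-\infty,a]}$ if $\tau=\overline{\tau}_a$. If
$\chi(X^*_t)=1$, then $t\leq\tau$ and $X_0,X_t\leq a$. If
$\chi(X^*_t)=0$, then $\tau\leq t$ and $X_\tau=a\vee X_0$. Hence, for
every path,
\begin{equation}\label{formula}
X^\tau_t=a\vee X_0-(a-X_t)^+\chi(X^*_t),\qquad
\tau=\int_0^T\chi(X^*_t)\,dt.
\end{equation}
Define the ramp $g_k(u)=(1-k(u-a)^+)^+$ and the tent
$h_k(u)=(1-k|u-a|)^+$. They satisfy $|\chi-g_k|\leq h_k$.

i) Replace $\chi$ by $g_k$ in the first formula of (\ref{formula}).
The result is a continuous function of the path $X$, with values in
$C[0,T]$. Its distance from $X^\tau$ is at most
$$D_k=\max_{t\leq T}\,(a-X_t)^+h_k(X^*_t),$$
which is also a continuous function of $X$. By Lemma 3.3 with
$\delta=1/k$, we have $c(D_k>\lambda)\leq2/(k\lambda)$. So Lemma 3.2
applies.

ii) By (\ref{formula}) and Lemma 3.3, the two choices of $\tau$ give
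q.s.\ the same $X^\tau_t$. It is thus enough to show that
$Z=(a-X_t)^+1_{[X^*_t\leq a]}$ belongs to $L^1_G(\Omega_t)$. By i),
$Z$ is quasi-continuous, and $0\leq Z\leq(a-X_t)^+$, so
$Z\in L^1_G(\Omega_T)$. The variables
$$Z_k=(a-X_t)^+\,g_k\Big(\max_{0\leq j\leq2^k}X_{jt/2^k}\Big)
\in L^1_G(\Omega_t)$$
decrease to $Z$. By Theorem 2.2 ii), they converge to $Z$ in norm.

iii) Replace $\chi$ by $g_k$ in the second formula of (\ref{formula}).
The result is a continuous function of $X$, whose distance from $\tau$
is at most
$$D'_k=\int_0^Th_k(X^*_t)\,dt.$$
The $D'_k$ are bounded continuous functions of $X$, and they decrease
to the length of the interval $\{t|\ X^*_t=a\}$. By Lemma 3.3, q.s.\
$X$ equals $a$ throughout this interval, so its length is q.s.\ zero
when $c({\cal S}_a(X))=0$. Theorem 2.2 ii) gives
$c(D'_k>\lambda)\leq\hat{E}(D'_k)/\lambda\rightarrow0$. So Lemma 3.2
applies. $\Box$

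\subsection{Hitting times for symmetric $G$-martingales}

The following contains Theorem 4.1 of [Song11], which is stated for
$a>M_0$ and gives quasi-continuity at each fixed $t$.

\medskip
\noindent{\bf Theorem 4.2} Let $M$ be a quasi-continuous symmetric
$G$-martingale, let $a\in R$, and let $\underline{\tau}_a$,
$\overline{\tau}_a$ be the hitting times of $M$.

i) The processes $\{M_{t\wedge\underline{\tau}_a}\}$ and
$\{M_{t\wedge\overline{\tau}_a}\}$ are quasi-continuous symmetric
$G$-martingales. In particular, $M_{t\wedge\underline{\tau}_a}$ and
$M_{t\wedge\overline{\tau}_a}$ are quasi-continuous for every $t$.

ii) If $c({\cal S}_a(M))=0$, then $\underline{\tau}_a$ and
$\overline{\tau}_a$ are quasi-continuous.

{\bf Proof.} By Lemma 3.4, $M$ is a martingale under each
$P\in{\cal P}$. Apply Proposition 4.1 to $X=M$, and then Lemma 3.5 to
$M$ and to $-M$. $\Box$

\medskip
\noindent{\bf Remark 4.3} As noted in [Song11], the hypothesis of ii)
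holds when the quadratic variation of $M$ is q.s.\ strictly
increasing, since the quadratic variation is constant on any interval
where $M$ is. This covers non-degenerate one-dimensional $G$-Brownian
motion.

\subsection{Hitting times for non-symmetric $G$-martingales}

The following contains Theorem 4.4 of [Song11], which is stated for
$a>|M_0|$.

\medskip
\noindent{\bf Theorem 4.4} Let $M$ be a quasi-continuous
$G$-martingale, let $a\in R$, and put
$$\underline{\sigma}_a=\inf\{t\geq0|\ M_t\leq-a\}\wedge T,\qquad
\overline{\sigma}_a=\inf\{t\geq0|\ M_t<-a\}\wedge T.$$
Then $\{M_{t\wedge\underline{\sigma}_a}\}$ and
$\{M_{t\wedge\overline{\sigma}_a}\}$ are quasi-continuous
$G$-martingales. If $c({\cal S}_{-a}(M))=0$, then
$\underline{\sigma}_a$ and $\overline{\sigma}_a$ are quasi-continuous.

{\bf Proof.} By Lemma 3.4, $X=-M$ is a submartingale under each
$P\in{\cal P}$. Its hitting times of the level $a$ are
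$\underline{\sigma}_a$ and $\overline{\sigma}_a$. Apply Proposition
4.1 to $X$, and then Lemma 3.5 to $M$. $\Box$

\section{Applications}

Since the stopped process is itself a quasi-continuous process, it can
be stopped again without a change of version. We illustrate this with
the approximation result [Song11, Theorem 5.1], on which Song bases
his representation of symmetric $G$-martingales.

\medskip
\noindent{\bf Theorem 5.1} Let $M$ be a quasi-continuous symmetric
$G$-martingale with $M_T\in L^p_G(\Omega_T)$, $p\geq1$. For $n>|M_0|$
let $\sigma_n=\inf\{t\geq0|\ |M_t|>n\}\wedge T$. Then $M^{\sigma_n}$
is a quasi-continuous symmetric $G$-martingale, q.s.\ bounded by $n$,
and $\hat{E}(|M_T-M_{\sigma_n}|^p)\rightarrow0$.

{\bf Proof.} Stop $M$ when it exceeds $n$, and stop the resulting
process when its negative exceeds $n$. This produces $M^{\sigma_n}$,
so two applications of Theorem 4.2 give the first assertion.

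Let $A_n=[\sigma_n<T]$. Doob's inequality gives
$c(A_n)\leq\hat{E}(|M_T|)/n$. Under each $P$, the variable
$M_T-M_{\sigma_n}$ is the difference between $M_T1_{A_n}$ and its
conditional expectation at time $\sigma_n$. Therefore, for every
$K>0$,
$$\hat{E}(|M_T-M_{\sigma_n}|^p)\leq2^p\hat{E}(|M_T|^p1_{A_n})
\leq2^pK^pc(A_n)+2^p\hat{E}(|M_T|^p1_{[|M_T|>K]}).$$
Let $n\rightarrow\infty$ and then $K\rightarrow\infty$, using Theorem
2.2 i). $\Box$

\end{document}
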